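\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\De{\Delta}
\def\ep{\varepsilon}
\def\ze{\zeta}
\def\ka{\kappa}
\def\la{\lambda}
\def\La{\Lambda}
\def\vpi{\varpi}
\def\ph{\varphi}
\def\nab{\nabla}
\def\wt{\widetilde}
\def\ol{\overline}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\bff{\mathbf{f}}

\title{A direct construction of finite Markov chains coupled to general Markov
processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

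\begin{document}

\maketitle

\begin{abstract}
Kurtz and Swanson showed that finitely many eigenfunctions of a Markov generator
can be used to couple the process to a finite Markov chain, with an explicit
conditional law for the process given the past of the chain. Their proof rests
on the Markov mapping theorem, and through it on the theory of filtered
martingale problems. We prove their theorem in its full generality from textbook
facts alone. The Hahn--Banach theorem gives a discrete-time coupling for which
the conditional law is already exact, and a limit of finite-dimensional
distributions gives the coupling in continuous time. For reversible diffusions,
where the coupled pair is also cadlag and Markov, a computation at the first
jump of the chain is enough.
\end{abstract}

\section{Introduction}\label{S:intro}

Let $F$ be a potential on $\bR^d$ with $m+1$ local minima, let $W$ be a standard
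Brownian motion, and for $\ep>0$ let $X$ solve
\begin{equation}\label{SDE}
    dX(t) = -\nab F(X(t))\,dt + \sqrt{2\ep}\,dW(t).
\end{equation}
When $\ep$ is small, $X$ passes only rarely from one well of $F$ to another, and
the label of the current well is close to a Markov chain (see \cite{FW}). Kurtz
and Swanson \cite{KS1} found an exact counterpart to this approximation. From
$m+1$ eigenfunctions of the generator they built probability measures
$\al(0,\cdot),\ldots,\al(m,\cdot)$ and a Markov chain $Y$, coupled to $X$, such
that
\begin{equation}\label{main}
    \bP(X(t)\in\Ga \mid \cF^Y_t) = \al(Y(t),\Ga).
\end{equation}
Their main result, \cite[Theorem 2.10]{KS1}, does this for a general operator on
a complete, separable metric space. The case of \eqref{SDE} is
\cite[Theorem 3.8]{KS1}, and the limit $\ep\to0$ is studied in \cite{KS2}.

Formulas such as \eqref{main} come from intertwining relations. When two
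transition functions are intertwined, the conditional law follows from a short
induction of Rogers and Pitman \cite{RP}. Couplings of this type were
constructed for Markov chains by Diaconis and Fill \cite{DF} and Fill
\cite{Fill}; for diffusions, see \cite{BPS}. In \cite[Theorem 2.10]{KS1},
however, only the generators are intertwined, and no martingale problem is
assumed to be well-posed. There is no transition function to start from, and the
difficulty is to produce the right process (see Remark \ref{R:example}).

The proof in \cite{KS1}, the only one we know in this generality, checks an
identity between generators and leaves that difficulty to the Markov mapping
theorem of Kurtz \cite{Ku98} and Kurtz and Nappo \cite{KN}. The mapping theorem
is deduced from the theory of the filtered martingale problem. That theory
relies on representing solutions of forward equations by processes, which in
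turn relies on Echeverr\'{\i}a's theorem on stationary distributions and its
extensions (see \cite{Ech,BK,KSt}).

In this paper we replace all four of these stages by one construction. Write
$\La_i=\al(i,\cdot)\otimes\de_i$, let $B$ be the generator of the pair, and let
$Q$ be the generator of the chain. The identity between generators is
$\La B=Q\La$. For a time step $h>0$, it can be rewritten as
\[
    R\La(I-hB) = \La, \qquad R = (I-hQ)^{-1},
\]
and $R$ is a stochastic matrix. From this, the Hahn--Banach theorem produces for
each $i$ a transition function that carries $\La_i$ exactly to $(R\La)_i$ and
approximately inverts $I-hB$. Since the $\La_i$ live on disjoint sets, these fit
together into one transition function $K$ with $\La K=R\La$. Thus \eqref{main}
holds exactly in discrete time, and it remains only to let $h\to0$.

Several ingredients are borrowed. The identity $\La B=Q\La$ is the computation
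made in \cite{KS1}. Extending a functional from the range of $I-hB$, with the
help of an inequality for convex polynomials, is the device behind
Echeverr\'{\i}a's theorem as presented in \cite[Section 4.9]{EK}. We use it on a
finite partition, in the manner of Blackwell \cite{Bl} and Strassen \cite{St}.
The discrete-time induction is that of \cite{RP}. Our contribution is to apply
the device to the pairs $\La_i$, $(R\La)_i$ instead of a stationary
distribution. This builds the conditional law into the approximation, so that no
filtering is needed to recover it.

Section \ref{S:gencoup} proves the general theorem, using none of the results
just cited. The textbook facts it does use are listed in Appendix \ref{S:app}.
Section \ref{S:Rd}, which is not needed for the general theorem, gives a
separate short proof for reversible diffusions.

\section{The general coupling}\label{S:gencoup}

\subsection{Assumptions and definitions}

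Our notation, which follows \cite{KS1}, is collected in Appendix \ref{S:app}.

\begin{assum}\label{A:op}
    The metric space $E$ is complete and separable, and
    $A\subset\ol C(E)\times\ol C(E)$ has the following properties.
    \begin{enumerate}[(i)]
        \item   The domain $\cD(A)$ is separating and closed under
                multiplication.
        \item   There are $\beta_n:E\to[0,\infty)$ and $\pi_n:E\to\cP(E)$ such
                that, for all $(f,g)\in A$ and $x\in E$,
                \begin{equation}\label{pregen}
                    g(x) = \lim_{n\to\infty}
                        \beta_n(x)\int_E (f(y)-f(x))\,\pi_n(x,dy).
                \end{equation}
    \end{enumerate}
\end{assum}

\begin{assum}\label{A:eig}
    We are given $\vpi\in\cP(E)$ and the generator $Q$ of a Markov chain on
    $E_0=\{0,\ldots,m\}$. For $0\le k\le m$, we are given $\la_k\in\bR$,
    $\xi^{(k)}\in\bR^{m+1}$, and a $\vpi$-integrable Borel function $\eta_k$,
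    where $\la_0=0$, $\xi^{(0)}=(1,\ldots,1)^T$, and $\eta_0=1$. They satisfy:
    \begin{enumerate}[(i)]
        \item   $\int\eta_k\,d\vpi=0$ for $k\ge1$, and for all $k$ and all
                $f\in\cD(A)$,
                \begin{equation}\label{eig}
                    \int_E \eta_k\,Af\,d\vpi = -\la_k\int_E \eta_kf\,d\vpi;
                \end{equation}
        \item   $Q\xi^{(k)}=-\la_k\xi^{(k)}$ for all $k$;
        \item   $\al_i:=\sum_{k=0}^m\xi^{(k)}_i\eta_k$ is strictly positive for
                all $i\in E_0$.
    \end{enumerate}
\end{assum}

\begin{rmk}
    Assumption \ref{A:op} is contained in Assumption 2.1(i) and Condition
    A.1(i), (iv) of \cite{KS1}, and Assumption \ref{A:eig} is contained in
    Assumptions 2.1 and 2.4 there. Hence Theorem \ref{T:main} below includes
    \cite[Theorem 2.10]{KS1}. We do not need the $\eta_k$ to be bounded or
    continuous, nor the countability requirement in Condition A.1(iii).
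\end{rmk}

Formula \eqref{pregen} shows that $A$ is single-valued, and it extends $A$
linearly to the span of $\cD(A)\cup\{1\}$, with $A1=0$. Both assumptions remain
true for the extension, since $\la_k\int\eta_k\,d\vpi=0$ for every $k$.
Enlarging the domain only strengthens the theorem, so from now on we take
$\cD(A)$ to be an algebra containing the constants.

\begin{defn}\label{D:B}
    Let $S=E\times E_0$, and let $\cD$ be the algebra of functions $f$ on $S$
    with $f(\cdot,i)\in\cD(A)$ for every $i$. For $f\in\cD$, set
    \[
        Bf(x,i) = Af(\cdot,i)(x) + \sum_{j\ne i}q_{ij}(x)(f(x,j)-f(x,i)),
        \qquad q_{ij} = Q_{ij}\frac{\al_j}{\al_i}.
    \]
    Define probability measures $\al(i,dx)=\al_i(x)\vpi(dx)$ on $E$ and
    $\La_i=\al(i,\cdot)\otimes\de_i$ on $S$. Let $\rho=\sum_i\La_i$, and write
    $\|\cdot\|$ for the norm of $L^1(\rho)$.
\end{defn}

\subsection{Construction of the coupling}

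The first lemma records all that we use about $B$. The next two construct a
single time step.

\begin{lemma}\label{L:basic}
    \begin{enumerate}[(a)]
        \item   For $f\in\cD$, we have $Bf\in L^1(\rho)$ and
                $\La_i(Bf)=\sum_jQ_{ij}\La_j(f)$.
        \item   If $f\in\cD$ attains its minimum at $z$, then $Bf(z)\ge0$.
        \item   $\cD$ is dense in $L^1(\rho)$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) Integrability follows from $\al_iq_{ij}=Q_{ij}\al_j$. Put
    $f_j=f(\cdot,j)$. By \eqref{eig} and the identity
    $-\sum_k\la_k\xi_i^{(k)}\eta_k=\sum_jQ_{ij}\al_j$,
    \[
        \La_i(Bf) = \sum_jQ_{ij}\int\al_jf_i\,d\vpi
            + \sum_jQ_{ij}\int\al_j(f_j-f_i)\,d\vpi
            = \sum_jQ_{ij}\La_j(f).
    \]

    (b) This is immediate from \eqref{pregen} and $q_{ij}\ge0$.

    (c) It suffices to show that $\cD(A)$ is dense in each $L^1(\al(i,\cdot))$.
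    Suppose that a bounded function $u$ annihilates $\cD(A)$. Then the measures
    $u^\pm(x)\al(i,dx)$ have the same mass and agree on a separating class. They
    are therefore equal, and $u=0$ almost everywhere.
\end{proof}

For $h>0$, write $Tf=f-hBf$ and $R=(I-hQ)^{-1}$. The matrix $R$ is stochastic,
because $R=\int_0^\infty e^{-s}e^{shQ}\,ds$.

\begin{lemma}\label{L:max}
    Fix $i\in E_0$, and let $\mu=\La_i$ and $\mu'=\sum_jR_{ij}\La_j$. Then, for
    all $f_1,\ldots,f_r\in\cD$,
    \[
        \mu\big(\max_a f_a\big) \le \mu'\big(\max_a Tf_a\big).
    \]
\end{lemma}

\begin{proof}
    By Lemma \ref{L:basic}(a), $\mu'(Tf)=\mu(f)$ for all $f\in\cD$. Let
    $J\subset\bR^r$ be a closed ball containing the range of
    $\bff=(f_1,\ldots,f_r)$, and let $\ph$ be a polynomial that is convex on
    $J$. For each $z\in S$, the function $\ph(\bff)-\nab\ph(\bff(z))\cdot\bff$
    belongs to $\cD$ and attains its minimum at $z$. By Lemma \ref{L:basic}(b),
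    $B(\ph(\bff))\ge\nab\ph(\bff)\cdot B\bff$, and so
    \begin{equation}\label{convex}
        \mu(\ph(\bff)) \le \mu'\big(\ph(\bff) - h\nab\ph(\bff)\cdot B\bff\big).
    \end{equation}
    This extends to every smooth convex $\ph$ on $\bR^r$: approximate
    $\ph(u)+\de|u|^2$ in $C^2(J)$ by polynomials, which are eventually convex on
    $J$, and then let $\de\to0$. For such $\ph$, convexity bounds the right side
    of \eqref{convex} by $\mu'(\ph(T\bff))$. Now take
    $\ph(u)=n^{-1}\log\sum_ae^{nu_a}$, which tends uniformly to $\max_au_a$ as
    $n\to\infty$.
\end{proof}

\begin{lemma}\label{L:step}
    For each $h>0$ and each finite $G\subset\cD$, there is a transition function
    $K$ on $S$ such that
    \begin{align}
        &\La_iK = \sum_jR_{ij}\La_j &&\text{for all $i\in E_0$},\label{K1}\\
        &|KTf-f| \le h^2\quad\text{$\rho$-a.e.}
            &&\text{for all $f\in G$}.\label{K2}
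    \end{align}
\end{lemma}

\begin{proof}
    We define $K(z,\cdot)$ for $z\in E\times\{i\}$, one $i$ at a time. Let $\mu$
    and $\mu'$ be as in Lemma \ref{L:max}. Partition $E\times\{i\}$ into Borel
    sets $C_1,\ldots,C_r$ on each of which every $f\in G$ oscillates by at most
    $h^2$. On $L^1(\mu')^r$, consider the sublinear functional
    $N(u)=\mu'(\max_au_a)$. For $\bff\in\cD^r$, Lemma \ref{L:max} gives
    \[
        L(T\bff) := \sum_a\mu(1_{C_a}f_a) \le \mu\big(\max_af_a\big)
            \le N(T\bff).
    \]
    Applied to $\pm\bff$, this inequality shows that the sum vanishes when
    $T\bff=0$, so $L$ is a well-defined linear functional on a subspace. By the
    Hahn--Banach theorem, it extends to $L^1(\mu')^r$ with $L\le N$. The
    extension is bounded, so $L(u)=\sum_a\mu'(w_au_a)$ for some
    $w_a\in L^\infty(\mu')$.

    Since $L(u)\le0$ when all $u_a\le0$, we have $w_a\ge0$. Taking
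    $u=\pm(v,\ldots,v)$ shows that $\sum_aw_a=1$. Taking $\bff$ with a single
    nonzero coordinate gives
    \begin{equation}\label{cell}
        \mu'(w_aTf) = \mu(1_{C_a}f), \qquad f\in\cD,
    \end{equation}
    and in particular $\mu'(w_a)=\mu(C_a)$. For $z\in C_a$, set
    \[
        K(z,dz') = \frac{w_a(z')}{\mu(C_a)}\,\mu'(dz'),
    \]
    or $K(z,\cdot)=\mu'$ if $\mu(C_a)=0$. Then $\mu K=\sum_aw_a\mu'=\mu'$, which
    is \eqref{K1}. By \eqref{cell}, on each $C_a$ of positive measure, $KTf$
    equals the $\mu$-average of $f$ over $C_a$. This gives \eqref{K2}.
\end{proof}

\begin{thm}\label{T:main}
    Let Assumptions \ref{A:op} and \ref{A:eig} hold. Let $\wt Y$ be a cadlag
    Markov chain with generator $Q$ and initial distribution $p$, and put
    $\nu=\sum_ip_i\La_i$. Then the martingale problem for $(B,\nu)$ has a
    solution $(X,Y)$ in which $Y$ has the law of $\wt Y$ on $D_{E_0}[0,\infty)$
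    and \eqref{main} holds for every $t\ge0$ and $\Ga\in\cB(E)$.
\end{thm}

\begin{proof}
    \emph{The discrete coupling.} Given a finite, nonempty $G\subset\cD$, take
    $h=1/|G|$ and $K$ as in Lemma \ref{L:step}. Let $\ze_0,\ze_1,\ldots$ be a
    Markov chain with initial distribution $\nu$ and transition function $K$,
    and set $Z^G(t)=(X^G(t),Y^G(t))=\ze_{\lceil t/h\rceil}$. By \eqref{K1}, the
    restriction of $\La_iK^k$ to $E\times\{j\}$ is $(R^k)_{ij}\La_j$. Hence, for
    $0=t_0<\cdots<t_n$ and $k_l=\lceil t_l/h\rceil$, induction on $n$ gives
    \begin{multline}\label{fddG}
        \bP(Y^G(t_0)=i_0,\ldots,Y^G(t_n)=i_n,\ X^G(t_n)\in\Ga)\\
            = \al(i_n,\Ga)\,p_{i_0}\prod_{l=1}^n(R^{k_l-k_{l-1}})_{i_{l-1}i_l}.
    \end{multline}
    In particular, the law of $Z^G(t)$ is a mixture of the $\La_i$, so that
    \begin{equation}\label{dom}
        \bE|g(Z^G(t))| \le \|g\|, \qquad g\in L^1(\rho).
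    \end{equation}

    Let $f\in G$ and $s\le t$, and put $k=\lceil s/h\rceil$ and
    $l=\lceil t/h\rceil$. Then
    \[
        f(Z^G(t)) - f(Z^G(s)) - \int_{kh}^{lh}Bf(Z^G(u))\,du
            = \sum_{n=k+1}^l\big(Tf(\ze_n)-f(\ze_{n-1})\big).
    \]
    By \eqref{K2}, the conditional mean of the $n$th summand given
    $\ze_0,\ldots,\ze_{n-1}$ is at most $h^2$ in absolute value. By \eqref{dom},
    moving the limits of integration to $s$ and $t$ costs at most $2h\|Bf\|$ in
    mean. So if $|H|\le1$ and $H$ is determined by $Z^G$ up to time $s$, then
    \begin{multline}\label{mart}
        \bigg|\bE\bigg[H\bigg(f(Z^G(t)) - f(Z^G(s))
            - \int_s^tBf(Z^G(u))\,du\bigg)\bigg]\bigg|\\
            \le h(t-s+1+2\|Bf\|).
    \end{multline}
    Suppose that $f^2\in G$ as well. Write $(b-a)^2=(b^2-a^2)-2a(b-a)$ with
    $a=f(Z^G(s))$ and $b=f(Z^G(t))$, and apply \eqref{mart} and \eqref{dom} to
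    each term. This gives
    \begin{equation}\label{cont}
        \bE\big[(f(Z^G(t))-f(Z^G(s)))^2\big] \le c_f(|t-s|+h),
    \end{equation}
    where $c_f$ depends only on $f$.

    \emph{The limit.} Direct the sets $G$ by inclusion. Then $h\to0$, and each
    $f\in\cD$ eventually lies in $G$. Since $\rho$ is tight, \eqref{dom} shows
    that the laws of $(Z^G(t_0),\ldots,Z^G(t_n))$ are tight for each finite set
    of times. By the theorems of Prohorov, Tychonoff, and Kolmogorov, there is a
    subnet along which all finite-dimensional distributions converge weakly to
    those of a process $Z=(X,Y)$. Since $R^k\to e^{tQ}$ when $h\to0$ and
    $kh\to t$, \eqref{fddG} becomes
    \begin{multline}\label{fdd}
        \bP(Y(t_0)=i_0,\ldots,Y(t_n)=i_n,\ X(t_n)\in\Ga)\\
            = \al(i_n,\Ga)\,p_{i_0}
                \prod_{l=1}^n(e^{(t_l-t_{l-1})Q})_{i_{l-1}i_l}.
    \end{multline}
    Thus $Z(0)$ has law $\nu$, the process $Y$ has the finite-dimensional
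    distributions of $\wt Y$, and \eqref{main} holds. Moreover, $Z$ satisfies
    \eqref{dom}, and it satisfies \eqref{cont} with $h=0$ for every $f\in\cD$.

    \emph{A progressive version.} For $U\in\cB(S)$ and $f\in\cD$, these two
    bounds give
    \[
        \bP(Z(s)\in U,\ Z(t)\notin U) \le 2\|1_U-f\| + (c_f|t-s|)^{1/2}.
    \]
    By Lemma \ref{L:basic}(c), the left side tends to $0$ uniformly as
    $|t-s|\to0$. It is also at most $\rho(U)$. Summing over a countable
    partition of $S$ into sets of small diameter shows that $Z$ is uniformly
    continuous in probability. If $\de_n\to0$ fast enough, the Borel--Cantelli
    lemma then gives $X(\de_n\lfloor t/\de_n\rfloor)\to X(t)$ a.s.\ for each
    $t$. Replace $X(t)$ by this limit, using a fixed point of $E$ where the
    limit does not exist. Replace $Y$ by its cadlag modification, which exists
    because $\wt Y$ is cadlag. Now $Z$ is progressive, \eqref{fdd} is unchanged,
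    and $Y$ has the law of $\wt Y$ on $D_{E_0}[0,\infty)$.

    \emph{The martingale property.} Fix $s<t$. Let
    $H=\Phi(Z(s_1),\ldots,Z(s_n))$, where $s_1,\ldots,s_n\le s$ and $\Phi$ is
    continuous with $|\Phi|\le1$, and define $H^G$ in the same way from $Z^G$.
    We claim that along the subnet,
    \begin{equation}\label{int}
        \int_s^t\bE[H^Gg(Z^G(u))]\,du \to \int_s^t\bE[Hg(Z(u))]\,du,
            \qquad g\in L^1(\rho).
    \end{equation}
    Both sides are linear in $g$ and bounded by $(t-s)\|g\|$, so by Lemma
    \ref{L:basic}(c) we may assume $g\in\cD$. Once $g,g^2\in G$, \eqref{cont}
    shows that each integral is within $(t-s)(c_g(\de+h))^{1/2}$ of its Riemann
    sum over a fixed partition of mesh $\de$. The Riemann sums converge, since
    they involve only finitely many times. Letting $\de\to0$ proves \eqref{int}.

    For $f\in\cD$, we can now pass to the limit in \eqref{mart}, using
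    \eqref{int} with $g=Bf$, to get
    \[
        \bE\bigg[H\bigg(f(Z(t)) - f(Z(s)) - \int_s^tBf(Z(u))\,du\bigg)\bigg]
            = 0.
    \]
    By a monotone class argument, $Z$ solves the martingale problem for
    $(B,\nu)$.
\end{proof}

\begin{rmk}\label{R:example}
    In general, one cannot take an arbitrary solution $X$ of the martingale
    problem for $A$ and attach $Y$ to it. Let $E=(0,1)$ with a complete metric,
    let $Af=f''$ on $C_c^\infty(0,1)$, and let $\vpi$ be Lebesgue measure. We
    may take $m=1$, $\eta_1(x)=\sin(x-\frac12)$, and $\la_1=1$. By \eqref{fdd},
    $X(t)$ has density $1+(p\cdot\xi^{(1)})e^{-t}\eta_1$. Reflecting Brownian
    motion solves the martingale problem for $A$ and preserves $\vpi$, but its
    spectral gap is $\pi^2$. So it cannot serve as $X$ when
    $p\cdot\xi^{(1)}\ne0$.
\end{rmk}

\section{Reversible diffusions}\label{S:Rd}

\subsection{Assumptions on the potential}

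For \eqref{SDE}, the process $X$ is given in advance, and
\cite[Theorem 3.8]{KS1} asserts in addition that the coupled pair is cadlag and
Markov. We prove this directly. Fix $\ep>0$ and let $A=\ep\De-\nab F\cdot\nab$,
with $\cD(A)$ spanned by $C_c^\infty(\bR^d)$ and the constants. We also write
$Af$ for the same expression when $f$ is any $C^2$ function.

\begin{assum}\label{A:F}
    The potential $F$ is in $C^3(\bR^d)$, and as $|x|\to\infty$ we have
    $F\to\infty$, $|\nab F|\to\infty$, and $\De F=o(|\nab F|^2)$.
\end{assum}

This follows from \cite[Assumption 3.1]{KS1}, whose growth conditions give
$|\nab F|^2\ge c_1|x|^{a_1}-c_2$ and $\De F=O(|x|^{a_2/2})$ with $0<a_2/2<a_1$.
The next lemma is classical.

\begin{lemma}\label{L:rev}
    Under Assumption \ref{A:F}, there is a probability measure $\vpi$ with
    density proportional to $e^{-F/\ep}$, and solutions of \eqref{SDE} do not
    explode. If $X(0)$ has law $\vpi$, then $(X(s))_{s\le t}$ and
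    $(X(t-s))_{s\le t}$ have the same law.
\end{lemma}

\begin{proof}
    Given $x$, let $y$ minimize $F(y)+|y-x|/2$, as in Ekeland's variational
    principle. Then $|\nab F(y)|\le1/2$, so $|y|\le c$ for a constant $c$ not
    depending on $x$. Hence $F(x)\ge\min F+(|x|-c)/2$, and $e^{-F/\ep}$ is
    integrable. Since $AF$ is bounded above, $F$ is a Lyapunov function and
    there is no explosion.

    Consider the law of $(x+\sqrt{2\ep}\,W(s))_{s\le t}$, integrated over $x$
    against Lebesgue measure. It is invariant under time reversal. By Girsanov's
    theorem and It\^o's formula, the law of $X$ started from $\vpi$ has, with
    respect to it, a density proportional to
    \[
        \exp\bigg(-\frac{F(\omega(0))+F(\omega(t))}{2\ep}
            - \int_0^t\Big(\frac{|\nab F|^2}{4\ep}
            - \frac{\De F}2\Big)(\omega(s))\,ds\bigg).
    \]
    This too is unchanged when the path $\omega$ is reversed.
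\end{proof}

\subsection{The coupled process}

The idea is that $\al(i,\cdot)$ is a quasi-stationary distribution for $X$
killed when $Y$ leaves $i$. It is a familiar property of such distributions that
the killing time is then exponential and independent of the exit position (see
\cite{CMS}). Here the rates $q_{ij}$ make the exit position quasi-stationary for
the next state.

\begin{thm}\label{T:Rd}
    Let Assumption \ref{A:F} hold. Let $\eta_0=1,\eta_1,\ldots,\eta_m$ be
    orthogonal eigenfunctions of $A$ in $L^2(\vpi)$, with eigenvalues $-\la_k$,
    and let $Q$ and the $\xi^{(k)}$ satisfy (ii) and (iii) of Assumption
    \ref{A:eig}. Then the conclusion of Theorem \ref{T:main} holds for a cadlag
    Markov process $(X,Y)$ in which $X$ solves \eqref{SDE}. In particular,
    $\bP(X(t)\in\Ga\mid Y(t)=j)=\al(j,\Ga)$ whenever $\bP(Y(t)=j)>0$.
\end{thm}

\begin{proof}
    By orthogonality, each $\al(i,\cdot)$ is a probability measure. By interior
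    elliptic regularity, the $\eta_k$ are $C^2$ and $A\eta_k=-\la_k\eta_k$
    pointwise. With $q_i=\sum_{j\ne i}q_{ij}$ and $\ka_i=-Q_{ii}$, we therefore
    have
    \begin{equation}\label{Aal}
        A\al_i = \sum_jQ_{ij}\al_j = (q_i-\ka_i)\al_i,
        \qquad \int q_i(x)\,\al(i,dx) = \ka_i.
    \end{equation}

    Take $(X(0),Y(0))$, $W$, and unit rate Poisson random measures $\Pi_{ij}$ on
    $(0,\infty)^2$, all independent. Let $X$ solve \eqref{SDE}, and let $Y$ jump
    from $i$ to $j$ at time $t$ when $\Pi_{ij}$ has an atom $(t,u)$ with
    $u\le q_{ij}(X(t))$. The rates are continuous along the path of $X$, so the
    jumps do not accumulate. The pair is cadlag, and it is strong Markov because
    it is the pathwise unique solution of a time-homogeneous equation driven by
    $W$ and the $\Pi_{ij}$. By It\^o's formula, it solves the local martingale
    problem for $B$.

    Start the pair from $\La_i$, and let $\tau$ be the first jump time of $Y$.
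    Given $X$, the probability that $\tau>t$ is
    $V_t=\exp(-\int_0^tq_i(X(s))\,ds)$. If
    $\ga_t(\Ga)=\bP(\tau>t,\ X(t)\in\Ga)$, then conditioning on $X$ gives
    \begin{equation}\label{jump}
        \bP(\tau\in dt,\ Y(\tau)=j,\ X(\tau)\in dx) = q_{ij}(x)\,\ga_t(dx)\,dt.
    \end{equation}
    By \eqref{Aal} and It\^o's formula, $e^{\ka_it}V_t\al_i(X(t))$ is a positive
    local martingale, hence a supermartingale, for every starting point $x$ of
    $X$. Reversing time by Lemma \ref{L:rev}, we obtain
    \begin{align*}
        \ga_t(\Ga) &= \bE^\vpi[\al_i(X(0))\,V_t\,1_\Ga(X(t))]\\
            &= \int_\Ga\bE^x[V_t\,\al_i(X(t))]\,\vpi(dx)
            \le e^{-\ka_it}\al(i,\Ga).
    \end{align*}
    Together with \eqref{jump} and \eqref{Aal}, this yields
    \[
        1 = \ga_t(\bR^d) + \int_0^t\ga_s(q_i)\,ds
            \le e^{-\ka_it} + \int_0^t\ka_ie^{-\ka_is}\,ds = 1.
    \]
    Hence $\ga_t=e^{-\ka_it}\al(i,\cdot)$ for all $t$, and the right side of
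    \eqref{jump} equals $Q_{ij}e^{-\ka_it}\,dt\,\al(j,dx)$.

    Now start the pair from $\nu$ and apply the strong Markov property at
    successive jumps. The probability that $Y$ visits exactly $i_0,\ldots,i_n$,
    in that order, during $[0,t]$, with jump times in $ds_1,\ldots,ds_n$, and
    that $X(t)\in\Ga$, is
    \[
        \al(i_n,\Ga)\,p_{i_0}\,e^{-\ka_{i_n}(t-s_n)}
            \prod_{l=1}^nQ_{i_{l-1}i_l}e^{-\ka_{i_{l-1}}(s_l-s_{l-1})}\,ds_l,
    \]
    where $s_0=0$. This is $\al(i_n,\Ga)$ times the corresponding probability
    for $\wt Y$. So $Y$ has the law of $\wt Y$, and \eqref{main} holds. Finally,
    \eqref{main} gives $\bE\int_0^t|Bf(X(s),Y(s))|\,ds\le t\|Bf\|<\infty$ for
    $f\in\cD$, so the local martingales are martingales.
\end{proof}

\begin{rmk}
    As in \cite[Theorem 3.8]{KS1}, the eigenfunctions are part of the data, and
    the positivity of the $\al_i$ is a hypothesis. The spectral estimates of
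    \cite[Section 3.2]{KS1} show that such data exist. They play no part in the
    proof above.
\end{rmk}

\appendix

\section{Notation and standard facts}\label{S:app}

For a complete, separable metric space $E$, the symbols $\cB(E)$, $\cP(E)$,
$\ol C(E)$, and $D_E[0,\infty)$ denote the Borel sets, the Borel probability
measures, the bounded continuous functions, and the cadlag paths. We write
$\mu(f)=\int f\,d\mu$. For a transition function $K$, we write
$Kf(z)=\int f(z')K(z,dz')$ and $\mu K=\int K(z,\cdot)\,\mu(dz)$. A class of
functions is \emph{separating} if their integrals determine a probability
measure. We let $\cF^Z_t$ be the $\sigma$-algebra generated by the null sets and
by $Z(s)$, $s\le t$. A process $Z$ \emph{solves the martingale problem for}
$(B,\nu)$ if it is $\{\cF^Z_t\}$-progressive, $Z(0)$ has law $\nu$, and
$f(Z(t))-\int_0^tBf(Z(s))\,ds$ is an $\{\cF^Z_t\}$-martingale for each $f$ in
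the domain of $B$.

Beyond elementary measure theory, Section \ref{S:gencoup} uses the following.
\begin{enumerate}[(i)]
    \item   (Hahn--Banach) A linear functional on a subspace of a real vector
            space that is dominated by a sublinear functional has a linear
            extension to the whole space with the same bound. For a finite
            measure, the dual of $L^1$ is $L^\infty$.
    \item   (Weierstrass) On a closed ball in $\bR^r$, every smooth function is
            a limit of polynomials in the $C^2$ norm.
    \item   (Ulam, Prohorov) On a complete, separable metric space, every finite
            Borel measure is tight, and every tight family of probability
            measures has weakly compact closure.
    \item   (Tychonoff) Every net in a product of compact spaces has a
            convergent subnet.
    \item   (Kolmogorov) A consistent family of finite-dimensional distributions
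            on a complete, separable metric space is that of some process.
\end{enumerate}

\end{document}
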